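# Community recovery in correlated block models: almost-linear time down to the coloured Otter constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $K$ correlated stochastic block models with $q$ communities, logarithmic degrees and unknown vertex correspondences. We determine the information-theoretic threshold for exact community recovery in general block models. We attain it in time $O(n^{1+\varepsilon})$ whenever the correlation $s$ satisfies $s^2>\alpha_q$, where $1/\alpha_q$ is the growth rate of $q$-coloured trees. For two communities $\alpha_2\approx0.177$, well below Otter's constant $0.338$, which had been conjectured to be the barrier. For two graphs we prove a matching low-degree lower bound when $s^2<\alpha_q$. It holds up to degree $n^{c/\log\log n}$, and we give an algorithm with running time $\exp(n^{O(1/\log\log n)})$ for every $s$.

## 1. Introduction

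### Model

Fix integers $q\ge1$ and $K\ge2$, a number $s\in(0,1)$, a positive probability vector $(p_a)_{a\in[q]}$, and a symmetric $q\times q$ matrix $W$ with positive entries and distinct rows. These parameters are known. Put
$$\lambda=\log n,\qquad \bar s=1-s,\qquad T_a=\sum_c p_cW_{ac}.$$

Each vertex $v\in V=[n]$ has an independent hidden *colour* $\sigma(v)\sim p$. The parent graph $G_0$ contains each pair $uv$ independently with probability $W_{\sigma(u)\sigma(v)}\lambda/n$. Each edge of $G_0$ receives a *type* $S\subseteq[K]$, which contains each index independently with probability $s$. The graph $G_i$ consists of the edges whose type contains $i$.

We observe $G_1$, and we observe $G_2,\dots,G_K$ after independent uniform relabellings. *Exact community recovery* means finding the partition of $G_1$ into colour classes. The case $q=1$ is the correlated Erdős–Rényi model. We write w.h.p. for "with probability $1-o(1)$".

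### Previous work

For two symmetric communities, the threshold for exact community recovery was found by Gaudio, Rácz and Sridhar [GRS] for $K=2$, following [RS], and by Rácz and Zhang [RZ] for all $K$. Their estimators search over all permutations. Rácz and Zhang conjectured that recovery is possible efficiently even when exact matching is impossible, and they asked for the threshold in general block models.

The best efficient algorithm is due to Chai and Rácz [CR], building on [MWXY]. It requires that pairwise exact matching be possible, and that $s^2$ exceed Otter's constant $\alpha_1\approx0.338$. They conjectured that no efficient matching algorithm exists when $s^2<\alpha_1$. Chen, Ding, Gong and Li [CDGL] cast doubt on this. They observed that colours enlarge the family of trees that one can count, and showed at constant degree that correlation can be *detected* slightly below Otter's constant.

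For Erdős–Rényi graphs of logarithmic degree, the best results I know are these.

- For $s^2>\alpha_1$, matching takes time $n^{2+o(1)}$ (Cheng, Wang and Ying [CWY]).
- For every $s$, it takes time $\exp(n^{\varepsilon})$ for each fixed $\varepsilon>0$ (Mossel and Xu [MX]).
- For $s^2<\alpha_1$, polynomials of degree $\exp(o(\sqrt{\log n}))$ fail to detect the correlation (Ding, Du and Li [DDL]).

### Results

Let $\alpha_q$ be the radius of convergence of $\sum_t z^{|t|}$. Here $t$ ranges over isomorphism classes of rooted trees with vertices coloured arbitrarily by $[q]$, and $|t|$ is the number of vertices. Numerically,
$$\alpha_1\approx0.338,\qquad\alpha_2\approx0.177,\qquad\alpha_3\approx0.120.$$

For $1\le L\le K$ define
$$E_L(a,b)=(1-\bar s^{L})\max_{0\le\tau\le1}\Big[(1-\tau)T_a+\tau T_b-\bar s^{K-L}\sum_c p_cW_{ac}^{1-\tau}W_{bc}^{\tau}\Big],$$
and put
$$\mathcal E_K=\min_{L}\min_{a\ne b}E_L(a,b),\qquad \mathcal M_K=s(1-\bar s^{K-1})\min_aT_a .$$
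For $K=1$, the condition $\mathcal E_1>1$ is the single-graph threshold of [AS]. For two symmetric communities the maximum is at $\tau=1/2$ and $E_L$ is concave in $L$. The conditions at $L=1$ and $L=K$ are then exactly those of [RZ].

**Theorem 1 (algorithms).** Let $s^2>\alpha_q$ and $\varepsilon>0$. There is a randomized algorithm with running time $O(n^{1+\varepsilon})$ that w.h.p.

1. matches all but $n^{1-\Omega(1)}$ vertices across the $K$ graphs, with no wrong match;
2. matches all vertices if $\mathcal M_K>1$;
3. recovers the communities exactly if $\mathcal E_K>1$.

For every $s\in(0,1)$, the same guarantees can be achieved in time $\exp(n^{O(1/\log\log n)})$.

**Theorem 2 (converse).** If $\mathcal E_K<1$, every estimator recovers the communities exactly with probability $o(1)$. This also holds for $K=1$, and when the community sizes are revealed. If $\mathcal M_K<1$, every estimator recovers the relabellings exactly with probability $o(1)$.

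The information-theoretic threshold $\mathcal M_K=1$ for matching is known [RZ, AH] and is included for completeness.

For the computational lower bound, fix a *known* colouring $\sigma$ and $s_1,s_2\in(0,1)$. Under $\mathbb P$, the graphs $A$ and $B$ are independent subsamples of $G_0$ with rates $s_1$ and $s_2$, and $B$ is then relabelled by a uniform colour-preserving permutation. Under $\mathbb Q$, they are independent with the same marginals.

**Theorem 3 (low-degree lower bound).** If $s_1s_2<\alpha_q$, there are $c,C>0$ such that, uniformly over $\sigma$ and over polynomials $f(A,B)$ of degree at most $n^{c/\log\log n}$,
$$|\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f|\le C\sqrt{\operatorname{Var}_{\mathbb Q}f}+o(1)\sqrt{\operatorname{Var}_{\mathbb P}f}.$$
In particular, no such polynomial strongly separates $\mathbb P$ from $\mathbb Q$.

**Proposition 4 (reduction).** Take $s_1=s$ and $s_2=1-\bar s^{K-1}$, and draw $\sigma$ from its prior. Suppose an algorithm for the $K$-graph model does one of the following w.h.p.:

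- it recovers the communities exactly, although $\mathcal E_1<1$;
- it matches a fixed positive fraction of the vertices of $G_1$ and $G_2$ correctly.

Then it yields a test between $\mathbb P$ and $\mathbb Q$ with error $o(1)$, with polynomial overhead.

### What is settled and what is not

Theorem 1 proves the conjecture of [RZ] for all $K$ when $s^2>\alpha_2$, and it disproves the conjecture of [CR]. Theorems 1 and 2 answer the question about general block models. For Erdős–Rényi graphs of logarithmic degree, Theorems 1 and 3 improve all three results listed above. These statements are unconditional.

Turning Theorem 3 into a bound on running time requires the low-degree heuristic for this testing problem. That heuristic equates degree $D$ with time roughly $e^{D}$, and it is unproved. Granting it, the picture for $K=2$ is complete away from the boundaries. When $\mathcal E_1<1<\mathcal E_2$, exact recovery takes almost-linear time if $s^2>\alpha_q$, and time $\exp(n^{\Theta(1/\log\log n)})$ if $s^2<\alpha_q$.

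Under the same heuristic, for every $K$ the threshold cannot be reached efficiently when $s(1-\bar s^{K-1})<\alpha_q$. The regime $\mathcal E_1<1<\mathcal E_K$ is nonempty for $q\ge2$, because $\mathcal E_1<\mathcal E_K$ and both scale linearly with $W$. For $K\ge3$, I do not settle the window $s^2\le\alpha_q\le s(1-\bar s^{K-1})$.

### Methods and credit

The algorithm first matches $n^{o(1)}$ random vertices by a local test (Section 3). It then spreads these seeds by hashing (Section 4).

The local test follows the plan of Ganassali, Massoulié and Semerjian [GMS], a Gaussian limit followed by amplification. It compares branches as in [GLM, CWY]. The seeded step combines the disjoint paths of [MX] with min-wise hashing [Br]. Verification uses the $k$-core idea of [CKMP, GRS].

The lower bound discards dense subgraphs, as in [DDL]. We replace their conditioning by a signed weight that cancels the unwanted moments exactly. This weight is a dual certificate in the spirit of [SW]. Merging $K-1$ graphs in a converse argument is taken from [RZ].

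## 2. Typical structure

In the proofs we identify the vertex sets through the true correspondence. Arithmetic has unit cost, and an algorithm that exceeds its time bound is stopped. When convenient we condition on $\sigma$ and assume that class $c$ has size $p_cn(1+O(n^{-1/3}))$.

Put $w=\max W_{ab}$ and $\mu_{ac}=\lambda sp_cW_{ac}$. Let $\Delta=C_0\lambda$, where $C_0\ge4w+1$ is so large that $\mathrm{Bin}(n,w\lambda/n)$ and $\mathrm{Poi}(w\lambda)$ exceed $\Delta$ with probability at most $n^{-10}$.

The *cycle rank* of a connected graph is its number of edges, minus its number of vertices, plus one. The expected number of connected subgraphs of $G_0$ with $e$ edges and cycle rank $r$ is at most
$$4^e\,n^{e-r+1}(e+1)^{2r}(w\lambda/n)^e\le n\Delta^e\big((e+1)^2/n\big)^r. \tag{1}$$
The factors on the left count the shape of a spanning tree, its labels, and the $r$ other edges.

Fix a sufficiently small constant $\eta>0$. Call $v$ *typical* if, for every colour $c$ and type $S$, its number of type-$S$ edges to colour $c$ is within $\eta\lambda$ of $\lambda p_cW_{\sigma(v)c}s^{|S|}\bar s^{K-|S|}$. Let $I$ be the set of atypical vertices.

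**Lemma 5.** Fix $g>0$. There are constants $\delta,\xi,C_1>0$ such that the following hold w.h.p.

(a) $G_0$ has maximum degree at most $\Delta$, and no two vertices have three common neighbours.

(b) $|I|\le n^{1-\delta}$, and every $G_0$-ball of radius $R=\lfloor(\log\lambda)^2\rfloor$ contains at most $C_1$ vertices of $I$.

(c) Every set of $x\le\xi n$ vertices spans at most $g\lambda x/2$ edges of $G_0$.

(d) Let $\pi$ be any partial injection from $G_1$ to $G_i$. Call an edge $e\in G_1$ *common* if $\pi(e)$ is defined and lies in $G_i$. If every vertex in the domain of $\pi$ is on at least $20$ common edges, then $\pi$ has no wrong match.

*Proof.* (a) Use a union bound. The expected number of copies of $K_{2,3}$ is $O(\lambda^6/n)$.

(b) By Chernoff's bound, a deviation of $\eta\lambda/2$ at a given vertex has probability at most $n^{-2\delta}$ for some $\delta>0$. Markov's inequality then bounds $|I|$.

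If a ball contains $j$ atypical vertices, they lie on a tree with at most $jR=o(\lambda)$ edges. For fixed $j$, (1) shows that the expected number of such trees with $j$ marked vertices is at most $n^{1+o(1)}$. Each marked vertex must deviate by $\eta\lambda/2$ in its edges to vertices off the tree. These events are independent of each other and of the tree's edges. The total probability is at most $n^{1-2\delta j+o(1)}$, which vanishes for $j>1/\delta$.

(c) The failure probability is at most
$$\sum_{1\le x\le\xi n}\Big[\frac{3n}{x}\Big(\frac{3wx}{gn}\Big)^{g\lambda/2}\Big]^x,$$
which is $o(1)$ when $\xi\le g/(6w)$.

(d) Suppose the set $X$ of wrongly matched vertices has size $x\ge1$. Then at least $10x$ common edges meet $X$. There are at most $n^{2x}$ choices for $X$ and $\pi|_X$. Fix one, and extend it by the identity on $V\setminus(X\cup\pi(X))$. The result is an injection extending $\pi$.

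At most $xn$ pairs meet $X$, and at most $x/2$ of them satisfy $\pi(e)=e$. So at least $9x$ of our common edges are moved by $\pi$. We can greedily select $3x$ of them such that the $6x$ pairs $e,\pi(e)$ are distinct, because $e$ conflicts only with $\pi(e)$ and $\pi^{-1}(e)$. All these pairs lie in $G_0$. The failure probability is therefore at most
$$\sum_{x\ge1}n^{2x}\binom{xn}{3x}(w\lambda/n)^{6x}\le\sum_{x\ge1}(w^6\lambda^6/n)^x=o(1).\qquad\square$$

We use one external result.

**Abbe–Sandon** [AS, Section 2.2, Corollary 2]. Let $Q$ be a fixed symmetric matrix with positive entries and distinct rows, and let $\varepsilon,\xi'>0$. For every sufficiently large constant $C$, there is an $O(n^{1+\varepsilon})$-time algorithm for the block model with prior $p$ and edge probabilities $CQ/n$. W.h.p. it misclassifies at most $\xi'n$ vertices, up to renaming the colours.

A *symmetry* is a permutation of $[q]$ that preserves $p$ and $W$.

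**Lemma 6.** From $G_i$ alone, one can compute in time $O(n^{1+\varepsilon})$ a colouring that w.h.p. equals $\sigma$ on $V\setminus I$, up to a symmetry.

*Proof.* Assume $q\ge2$. Choose $g>0$ such that the vectors $(\mu_{ac})_c$, $a\in[q]$, are at mutual $\ell_1$-distance at least $20g\lambda$. Take $\eta\le g/(q2^K)$.

Keep each edge with probability $C/\lambda$ and apply Abbe–Sandon with a small $\xi'\le\xi/2$. Name the classes so that their sizes and edge counts in $G_i$ best fit the model. These statistics have errors $O(\xi'n)$ and $O(\xi'n\lambda)$ respectively. For small $\xi'$ the names are therefore right up to a symmetry, which we may take to be the identity.

Now refine in rounds, as in [AK]. In each round, every vertex counts its neighbours of each current colour. It then takes the colour $a$ for which $(\mu_{ac})_c$ is nearest in $\ell_1$ to these counts.

Let $X$ be the set of miscoloured typical vertices before a round. The true counts of a typical vertex are within $g\lambda$ of its own vector. So a typical vertex that is miscoloured after the round had at least $4.5g\lambda$ miscoloured neighbours. By Lemma 5(b), at least $4g\lambda$ of them are in $X$.

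If $X$ is empty there is no such vertex. Otherwise, suppose there is a set $Y$ of $\lceil|X|/2\rceil$ such vertices. Then $X\cup Y$ has at most $\min(3|Y|,\xi n)$ vertices and spans at least $2g\lambda|Y|$ edges. This contradicts Lemma 5(c). Thus $|X|$ at least halves in each round, and $O(\log n)$ rounds suffice. $\square$

## 3. Finding seeds when $s^2>\alpha_q$

### A test on trees

Define a *correlated pair* of coloured trees with root colour $a$ recursively. For each colour $c$, the two roots have $\mathrm{Poi}(s\mu_{ac})$ shared children, and each shared child carries an independent correlated pair with root colour $c$. In addition, each root has $\mathrm{Poi}(\bar s\mu_{ac})$ private children, which carry independent trees. Each tree is marginally a Galton–Watson tree with offspring means $\mu_{ac}$.

A *test of depth $d$* is a function $\varphi(x,x')\in\{0,1\}$. Each argument is a tree with root colour $1$, truncated at depth $d$, together with its own independent random bits. The *power* is the probability of acceptance for a correlated pair. The *level* is that probability for an independent pair.

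**Lemma 7.** Let $s^2>\alpha_q$ and $\epsilon_0>0$. For large $\lambda$ there is a test of constant depth with power at least $3/4$ and level at most $\epsilon_0$.

*Proof.* We define features $F_t$ and $X_t$, indexed by rooted coloured trees $t$, by induction on height. Let $h_m$ be the orthonormal Hermite polynomials. If the distinct subtrees below the root of $t$ are $t_j$, with multiplicities $m_j$, put
$$F_t=\prod_j h_{m_j}(X_{t_j}).$$
For a single vertex this is $1$. If $x$ has root colour $a$ and $t$ has root colour $c$, put
$$X_t(x)=\mu_{ac}^{-1/2}\Big(\sum_y F_t(y)-\mu_{ac}\,\mathbb EF_t\Big).$$
Here $y$ ranges over the subtrees at the colour-$c$ children of the root of $x$, and the expectation is for root colour $c$.

*Claim.* Let $(x,x')$ be a correlated pair with any root colour. As $\lambda\to\infty$, all joint moments of the pairs $(X_t(x),X_t(x'))$ converge to those of standard Gaussian pairs that have correlation $s^{|t|}$ and are independent for different $t$.

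We induct on the height. Let $t,u$ have root colour $c$, and let $(y,y')$ be a correlated pair with that root colour. By induction the joint moments of the $F$'s are bounded. For standard Gaussians $Z,Z'$ with correlation $\rho$ we have $\mathbb E\,h_m(Z)h_{m'}(Z')=\mathbf 1_{m=m'}\rho^m$. Hence
$$\mathbb E F_t(y)F_u(y)\to\mathbf 1_{t=u},\qquad \mathbb EF_t(y)F_u(y')\to\mathbf 1_{t=u}\,s^{|t|-1}.$$
The $X$'s are centred compound Poisson sums, so their joint cumulants of order $r\ge3$ are $O(\lambda^{1-r/2})$. Their covariances are $\mathbb EF_t(y)F_u(y)$ within one tree and $s\,\mathbb EF_t(y)F_u(y')$ between the trees. Features whose indices have different root colours are independent. This proves the claim.

Since $s^2>\alpha_q$, we can fix a finite family $\mathcal T$ for which $\Phi=\sum_{t\in\mathcal T}s^{2|t|}$ is as large as we wish. Consider the statistic
$$\sum_{t\in\mathcal T}s^{|t|}X_t(x)X_t(x').$$
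For a correlated pair, its limiting mean is $\Phi$ and its limiting variance is at most $2\Phi$. For an independent pair, these are $0$ and $\Phi$. Accept when the statistic exceeds $\Phi/2$. By Chebyshev's inequality both errors are at most $8/\Phi+o(1)$. $\square$

The centring constants $\mathbb EF_t$ are polynomials in $\lambda^{\pm1/2}$ and can be computed by the moment–cumulant formula.

**Lemma 8.** There is $\epsilon_0=\epsilon_0(s)>0$ such that the following holds for large $\lambda$. A test of depth $d$, power at least $3/4$ and level at most $\epsilon\le\epsilon_0$ yields a test of depth $d+1$, power at least $3/4$ and level at most $\epsilon/2$.

*Proof.* Put $\mu=\mu_{11}$ and use only children of colour $1$. To the subtree $x$ at each such child attach a *ghost* $\tilde x$, an independent simulated tree with the same law. Write $z=(x,\tilde x)$, and define
$$h(z,z')=\varphi(x,x')-\varphi(\tilde x,x')-\varphi(x,\tilde x')+\varphi(\tilde x,\tilde x').$$
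Then $|h|\le2$. By antisymmetry, $h$ has mean zero in either argument when the other is fixed. For independent arguments $\mathbb Eh^2\le8\epsilon$. For a shared child, $\mathbb Eh$ is the power minus the level, which is at least $1/2$.

Let $Z=\sum h(z,z')$, summed over children $z$ of the first root and $z'$ of the second. Accept if $Z\ge s\mu/4$.

*Power.* The terms that pair a shared child with itself have total mean at least $s\mu/2$ and total variance at most $4s\mu$. The other terms have mean zero, and their expected number is $\mu^2$. Two of them are orthogonal unless they involve the same unordered pair of children. So their sum has second moment at most $16\mu^2\epsilon$. The test therefore rejects with probability $O(\epsilon+1/\mu)$.

*Level.* For independent trees, put
$$H(z)=\sum_{z'}h(z,z'),\qquad v(z)=\int h(z,\cdot)^2,$$
where integrals are over the law of one child. Then $v\le4$ and $\int v\le8\epsilon$. The fourth moment formula for Poisson sums gives
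$$\mathbb EZ^4=3\mu^2\,\mathbb E\Big(\int H^2\Big)^2+\mu\int\mathbb EH^4,\qquad \mathbb EH(z)^4\le3\mu^2v(z)^2+4\mu v(z).$$
By Minkowski's inequality,
$$\Big\|\int H^2\Big\|_2\le\int(\mathbb EH^4)^{1/2}=O(\mu\epsilon+\sqrt{\mu\epsilon}).$$
Hence $\mathbb EZ^4=O(\mu^4\epsilon^2+\mu^3\epsilon)$, and the level is $O(\epsilon(\epsilon+1/\mu))$.

All implied constants depend only on $s$. Take $\epsilon_0$ small and $\lambda$ large. $\square$

Iterating gives a test $\varphi$ of depth $d=O(\log\lambda)$, power at least $3/4$ and level at most $\lambda^{-3}$. When degrees are at most $\Delta$, each iteration multiplies the cost by $O(\Delta^2)$. One evaluation thus costs $\Delta^{O(d)}=n^{o(1)}$. W.h.p. all ghosts simulated below obey this degree bound.

### The test on graphs

Suppose $G_1$ and $G_2$ carry colourings that agree with $\sigma$ outside $I$. A *branch* of $u$ in $G_i$ is the ball of radius $d$ in $G_i-u$ around a colour-$1$ neighbour of $u$. Each branch has its own random bits.

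Put $\zeta=\frac12s^2p_1\min_aW_{a1}$. *Accept* a pair $u\in G_1$, $v\in G_2$ if both of the following hold:

- their balls of radius $d+1$ induce trees;
- some $\lceil\zeta\lambda\rceil$ branches of $u$ can be paired with distinct branches of $v$ so that every pair passes $\varphi$.

This is a small bipartite matching problem and takes time $n^{o(1)}$.

**Proposition 9.** Let $U$ contain each vertex independently with probability $m/n$, where $m=n^{o(1)}$. W.h.p. every $u\in U$ is accepted with its true partner and with no other vertex.

*Proof.* By (1) and Lemma 5, w.h.p. at most $n^{1-\delta+o(1)}$ vertices have a cycle or a vertex of $I$ in their $G_0$-ball of radius $3d+3$. W.h.p. $U$ avoids all of them. Assume this.

*True pairs.* Explore the $G_0$-ball of radius $d+1$ around a fixed $u$. There are $n^{o(1)}$ steps. At each step the offspring counts, by colour and type, are within total variation distance $n^{-1/3+o(1)}$ of independent Poisson counts. So the $G_1$-ball and the $G_2$-ball couple with a correlated pair, except with probability $n^{-\Omega(1)}$.

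In that pair, the number of shared colour-$1$ children that pass $\varphi$ is Poisson with mean at least $\frac32\zeta\lambda$. Thus $(u,u)$ is rejected with probability $n^{-\Omega(1)}$. A union bound over $U$ applies.

*False pairs.* Suppose $u\in U$ is accepted with $v\ne u$. Discard the at most $C_1$ branch pairs that meet $I$.

If the $G_0$-balls of radius $d+1$ around $u$ and $v$ intersect, both lie in the tree of radius $3d+3$ around $u$. In that case also discard the pairs that use the branch of $u$ toward $v$ or the branch of $v$ toward $u$.

At least $j=\lceil\zeta\lambda/2\rceil$ pairs remain. Thus there are edges $ux_i\in G_1$ and $vy_i\in G_2$, for $i\le j$, with the following property. The radius-$d$ balls around $x_i$ in $G_1-\{u,v\}$ and around $y_i$ in $G_2-\{u,v\}$ are $2j$ disjoint trees of maximum degree at most $\Delta$. With their true colours, they pass $\varphi$ in pairs.

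Fix $u,v,x_i,y_i$ and explore these balls in turn, examining only pairs that lead to undiscovered vertices. No pair is examined twice. At each of the $n^{o(1)}$ steps, an offspring count of at most $\Delta$ has probability at most $1+n^{-1/4}$ times its Poisson probability. So the property has probability at most $2\lambda^{-3j}$. It is independent of the edges at $u$ and $v$. The total probability is at most
$$n^{2+2j}(w\lambda/n)^{2j}\cdot2\lambda^{-3j}=2n^2(w^2/\lambda)^j=o(1).\qquad\square$$

## 4. Spreading $n^{O(1/\log\log n)}$ seeds

This section holds for every $s\in(0,1)$. Put $c_0=s^2\min_aT_a/4$. For small $\eta$, Lemma 5(b) gives:
$$\text{every typical vertex has at least }2c_0\lambda\text{ typical neighbours in }G_1\cap G_2. \tag{2}$$

**Proposition 10.** For each $\varepsilon>0$ there are $m=n^{O(1/\log\log n)}$ and an $O(n^{1+\varepsilon})$-time algorithm with the following property. Let $U$ contain each vertex of $G_1$ independently with probability $m/n$. Given any map $U\to V(G_2)$, the algorithm outputs a partial injection. If the map is the true one, then w.h.p. the output has no wrong match and covers $V\setminus I$.

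*Proof.* Let $\theta>0$ be a small constant. Let $\ell$ be the largest integer such that
$$\gamma:=\Delta^\ell/n\le\exp\Big(-\frac{\lambda}{\theta\log\lambda}\Big),$$
and set
$$k=\lceil12\theta\log\lambda\rceil,\qquad m=\gamma^{-3/2},\qquad\beta=\frac{(c_0\lambda)^\ell}{2^kn}.$$
Then $m=n^{O(1/\log\lambda)}$, and
$$\ell\le\lambda/\log\lambda,\qquad k\ell\le13\theta\lambda,\qquad\gamma^k\le n^{-12},\qquad\lambda^k=n^{o(1)}.$$
The constant $C_2=1+\log(C_0/c_0)$ does not depend on $\theta$, and
$$\frac{\beta}{4^{k+1}\gamma}\ge\exp(-C_2\lambda/\log\lambda). \tag{3}$$
For small $\theta$ we therefore have $(k+1)\ell\le c_0\lambda$, $2k\ell+1\le\lambda$ and $\beta m\ge\exp(\lambda/\log\lambda)$.

Call the vertices of $U$ *seeds*. An *$\ell$-path* is a self-avoiding path with $\ell$ edges. A *spider* consists of $k$ $\ell$-paths, its *legs*, which start at a common centre and are otherwise disjoint. Their other ends are its *feet*. We show that four properties hold w.h.p.

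**(S1)** *Any two vertices are joined by at most $2^k$ $\ell$-paths in $G_0$.*

If the union of these paths has cycle rank $r$, there are at most $2^r$ of them. Indeed, their symmetric differences with one fixed path are distinct elements of the cycle space. Suppose $r\ge k$. Adding a path that contains a new edge raises the rank, so a union of at most $k+1$ paths has rank at least $k$. By (1), the expected number of such subgraphs is at most
$$4n(\gamma n)^{k+1}(\lambda^2/n)^k=o(1).$$

**(S2)** *No two spiders in $G_0$ with different centres have the same $k$ seeds as feet.*

The second centre is on at most two edges of the first spider. So at least $k-2$ legs of the second spider begin with a new edge. Add these legs to the first spider one at a time. Each of them, except possibly the first, raises the cycle rank. We obtain a connected graph with at most $2k\ell$ edges, rank at least $k-3$, and $k$ seeds. By (1), the expected number of these is at most
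$$4n(\gamma n)^{2k}(\lambda^2/n)^{k-3}(\lambda m/n)^k\le4n^4\gamma^{k/2}\lambda^{3k}=o(1).$$

**(S3)** *From each vertex, at most $2\gamma m$ seeds can be reached by $\ell$-paths in $G_0$.*

At most $\Delta^\ell=\gamma n$ vertices can be reached, and $U$ is independent of the graphs. Apply Chernoff's bound.

**(S4)** *Let $v$ be typical, and let $F$ be a set of at most $k\ell$ vertices with $v\notin F$. Then at least $\beta m/2$ seeds can be reached from $v$ by $\ell$-paths in $G_1\cap G_2$ that avoid $F$.*

By (2), there are at least $(c_0\lambda)^\ell$ such paths through typical vertices. By (S1) they have at least $\beta n$ distinct ends. The chance that fewer than $\beta m/2$ of these are seeds is at most $\exp(-\beta m/8)$. This beats the at most $\exp(\lambda^2)$ choices of $(v,F)$.

*The algorithm.* In each graph, list all $\ell$-paths that start at seeds, using the given map to locate the seeds in $G_2$. This takes time $n^{1+o(1)}$. Then repeat the following round $\lceil n^{14C_2\theta}\rceil$ times.

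1. Draw $k$ independent uniform orderings of $U$, shared by the two graphs.
2. In each graph, for each vertex $v$ and each $j\le k$, let $z_j$ be the first seed in ordering $j$ that is joined to $v$ by an $\ell$-path. Choose one such path uniformly, independently in the two graphs.
3. If these $k$ paths exist and form a spider, give $v$ the key $(z_1,\dots,z_k)$.
4. Sort the keys. If a key belongs to exactly one vertex in each graph, and both are still unmatched, match them.

Each round takes time $n^{1+o(1)}$. Choose $\theta$ so that $15C_2\theta<\varepsilon$.

*Correctness.* Suppose the seed map is true. By (S2), every match is correct.

Fix a typical $v$ and one round, and reveal the orderings in turn. Suppose the two graphs have so far chosen the same legs, disjoint except at $v$. Let $F$ be the set of their vertices other than $v$.

Consider the first seed in the next ordering that can be reached from $v$ by an $\ell$-path in $G_0$. By (S3) and (S4), with probability at least $\beta/(4\gamma)$ it can be reached by an $\ell$-path in $G_1\cap G_2$ that avoids $F$. Both graphs then select this seed. By (S1), both select this path with probability at least $4^{-k}$.

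By (3), the two copies of $v$ therefore receive the same key with probability at least
$$\exp(-C_2k\lambda/\log\lambda)\ge n^{-13C_2\theta}.$$
By (S2), no other vertex has this key. The rounds are independent given the graphs and $U$, so w.h.p. every typical vertex is matched. $\square$

## 5. Proof of Theorem 1

**Matching the typical vertices.** Draw $U$ as in Proposition 10. We produce a list of maps $U\to V(G_2)$ that w.h.p. contains the true one.

- If $s^2>\alpha_q$, apply Lemma 6 to both graphs and try all $(q!)^2$ ways to rename the colours. For each, test all pairs in $U\times V(G_2)$. Keep the resulting map if each $u\in U$ is accepted exactly once. By Proposition 9, one renaming gives the true map. The tests take time $n^{1+o(1)}$.
- For general $s$, list all $n^{|U|}=\exp(n^{O(1/\log\log n)})$ maps.

Run Proposition 10 on each map. From each output, repeatedly delete the pairs that lie on fewer than $20$ common edges. By Lemma 5(d), every surviving pair is correct, whichever map produced it. By (2), all typical vertices survive in the run with the true map. Take the union of the surviving pairs.

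Repeat this for $G_3,\dots,G_K$. We obtain a set $M\supseteq V\setminus I$ that is correctly identified in all $K$ graphs. This proves part 1.

**Linking copies.** Link $u\in G_i$ with $v\in G_j$ if at least three vertices of $M$ are adjacent both to $u$ in $G_i$ and to $v$ in $G_j$. By Lemma 5(a), every link is correct. All links can be found in time $n\lambda^{O(1)}$ by listing pairs of neighbours of the vertices of $M$.

For $v\in G_1$, let $B(v)\ni1$ be the set of graphs whose copy of $v$ can be reached through links. For $B\subseteq[K]$ of size $L$, call an edge *inner* if its type is a nonempty subset of $B$. Call it *crossing* if its type meets both $B$ and the complement of $B$. These cases have probabilities
$$\kappa=(1-\bar s^L)\,\bar s^{K-L},\qquad\kappa'=(1-\bar s^L)(1-\bar s^{K-L}).$$
For $B=B(v)$, the vertex $v$ has at most $C_1+2K^2$ crossing edges. At most $C_1$ of them end outside $M$, and each pair $i\in B$, $j\notin B$ accounts for at most two more.

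**Choosing colours.** Let $B=B(v)$ and $L=|B|$. Use the colouring of $G_1$ from Lemma 6. The following rule commutes with symmetries, so we may assume this colouring equals $\sigma$ outside $I$.

Let $\hat y_c$ count the vertices of $M$ of estimated colour $c$ that are adjacent to $v$ in some $G_i$ with $i\in B$. Give $v$ a colour $a$ that maximizes
$$\Lambda_a(\hat y)=\sum_c\hat y_c\log W_{ac}-(1-\bar s^L)T_a\lambda .$$

**Analysis.** Fix $v$ of colour $a$, a deterministic set $B\ni1$ of size $L$, and a colour $b$. Let $y_c$ be the number of inner edges from $v$ to colour $c$. Let $Y$ be the number of crossing edges at $v$.

On the high-probability events above, $B(v)=B$ implies $Y=O(1)$ and $\hat y=y+O(1)$. If in addition $v$ receives colour $b$, then for a constant $C$,
$$Y\le C\quad\text{and}\quad\Lambda_b(y)-\Lambda_a(y)\ge-C. \tag{4}$$
This event no longer refers to the algorithm.

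For $\tau\in[0,1]$ put
$$\psi(\tau)=(1-\bar s^L)\big[(1-\tau)T_a+\tau T_b\big]-\kappa\sum_cp_cW_{ac}^{1-\tau}W_{bc}^\tau ,$$
so that $\max\psi=E_L(a,b)$. The edges at $v$ are independent, and $\kappa+\kappa'=1-\bar s^L$. Therefore
$$
\begin{aligned}
\log\mathbb E\big[e^{\tau(\Lambda_b(y)-\Lambda_a(y))}\lambda^{-Y}\big]
&\le\lambda\tau(1-\bar s^L)(T_a-T_b)\\
&\quad+\lambda\sum_cp_cW_{ac}\Big[\kappa\big((W_{bc}/W_{ac})^\tau-1\big)+\kappa'(\lambda^{-1}-1)\Big]+O(1)\\
&=-\lambda\psi(\tau)+O(1).
\end{aligned}
$$
By Markov's inequality, (4) has probability at most $n^{-E_L(a,b)+o(1)}$. A union bound over $v$, $B$ and $b\ne a$ proves part 3.

Taking $b=a$ gives $\Pr(Y\le C)\le n^{-\kappa'T_a+o(1)}$. The quantity $\kappa'$ is concave in $L$ and invariant under $L\mapsto K-L$. Hence $\kappa'T_a\ge\mathcal M_K$ for $1\le L<K$. If $\mathcal M_K>1$, then w.h.p. $B(v)=[K]$ for every $v$. This proves part 2. $\square$

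## 6. Proof of Theorem 2

Suppose $E_L(a,b)<1$. Take $B=[L]$ and keep the notation $\kappa,\kappa',\psi$.

**A profile shared by both colours.** Let $\tau$ maximize $\psi$, and set $y_c=\kappa p_cW_{ac}^{1-\tau}W_{bc}^\tau$. For $i\in\{a,b\}$ put
$$J_i=(1-\bar s^L)T_i+\sum_c\Big(y_c\log\frac{y_c}{\kappa p_cW_{ic}}-y_c\Big).$$
Direct substitution gives
$$(1-\tau)J_a+\tau J_b=\psi(\tau),\qquad J_b-J_a=\psi'(\tau).$$
At an interior maximum, $J_a=J_b=\psi(\tau)$. If $\tau=0$, then $J_b\le J_a=\psi(0)$, and the case $\tau=1$ is symmetric. In all cases $J_a,J_b<1$.

**Many vertices with this profile.** Fix a set $U_0$ of $\lfloor n/\lambda^3\rfloor$ vertices. Call $v\in U_0$ a *candidate* if, among its edges to $V\setminus U_0$, none is crossing and, for each $c$, exactly $\lfloor y_c\lambda\rfloor$ are inner edges to colour $c$.

Given $\sigma$, these events are independent. By Stirling's formula, a vertex of colour $i\in\{a,b\}$ is a candidate with probability $n^{-J_i+o(1)}$. So the numbers of candidates of colours $a$ and $b$ are concentrated around means that tend to infinity.

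Let $Z$ be the set of candidates with no other vertex of $U_0$ within $G_0$-distance two. Given that $v$ is a candidate, its expected degree is $O(\lambda)$. It therefore fails to be in $Z$ with conditional probability $O(\lambda^2|U_0|/n)=o(1)$. By Markov's inequality, the numbers of vertices of colours $a$ and $b$ in $Z$ both tend to infinity in probability.

**An exact symmetry.** Let a permutation $\rho$ of $Z$ act on the hidden configuration as follows.

- Inner edges stay in place.
- The colour of each $v\in Z$ moves to $\rho(v)$. So do the edges at $v$ whose type is disjoint from $B$.
- For $i\notin B$, the relabelling of $G_i$ is composed with $\rho^{-1}$.

The vertices of $Z$ have disjoint neighbourhoods, all outside $U_0$. So the action is well defined and preserves $Z$. They have no crossing edges, so the observed graphs do not change.

The probability of a configuration depends only on the class sizes, the number of edges between each pair of colours, and the number of edges of each type. The action preserves these, because all vertices of $Z$ have the same number of inner edges to each colour.

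Conditional on the orbit, which determines the observations and the class sizes, the colours on $Z$ are thus uniformly shuffled. W.h.p. every colour also occurs outside $Z$, so different arrangements give different partitions. If $a\ne b$, the number of arrangements tends to infinity, and any estimator succeeds with probability $o(1)$. The argument also applies when $K=1$.

If $\mathcal M_K<1$, take $L=1$ and $b=a$ with $T_a$ minimal. Then $E_1(a,a)=\mathcal M_K$, and the same action uniformly shuffles the relabelling of $G_2$ on $Z$. $\square$

## 7. The computational lower bound

### Proof of Theorem 3

Put $D=n^{c/\log\lambda}$, $\nu=4\log\lambda/\log n$ and $z=s_1s_2$. For an edge set $F$, let $v(F)$ be the number of vertices it touches. Call $F$ *dense* if
$$\phi(F):=|F|-(1+\nu)v(F)>0.$$
Call $F$ *admissible* if it has no dense subset.

**Step 1: a weight that cancels the inadmissible moments.** Let $B^\circ$ be $B$ before relabelling. For a pair $e$, let $P_e$ be the law of $(A_e,B_e^\circ)$ and let $Q_e$ be the product of its marginals. Write $\chi_e(A)$ and $\chi_e(B^\circ)$ for the standardized edge indicators, and $\chi_H=\prod_{e\in H}\chi_e$. If $e$ lies in $G_0$ with probability $r_e$, the correlation of the two indicators is
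$$\rho_e=\frac{\sqrt{s_1s_2}\,(1-r_e)}{\sqrt{(1-s_1r_e)(1-s_2r_e)}}\le\sqrt z .$$

Define independent random variables
$$Y_e=1-\frac{Q_e(A_e,B^\circ_e)}{P_e(A_e,B_e^\circ)}.$$
For any function $h$ of $(A_e,B^\circ_e)$ we have $\mathbb E_{P_e}[Y_eh]=\mathbb E_{P_e}h-\mathbb E_{Q_e}h$. This vanishes for $h=1$, $\chi_e(A)$ and $\chi_e(B^\circ)$. It equals $\rho_e$ for $h=\chi_e(A)\chi_e(B^\circ)$. Writing $Y_F$ and $\rho_H$ for products over edges, we get
$$\mathbb E_{\mathbb P}\big[Y_F\,\chi_H(A)\chi_{H'}(B^\circ)\big]=\rho_H\,\mathbf 1\{F\subseteq H=H'\}. \tag{5}$$
Each of the four masses of $P_e$ is $\Omega(r_e)$ and differs from the corresponding mass of $Q_e$ by at most $r_e$. Hence
$$\mathbb EY_e^2=\sum\frac{(P_e-Q_e)^2}{P_e}=O(\lambda/n).$$

Set
$$m(F)=\sum_{H\subseteq F}(-1)^{|F\setminus H|}\mathbf 1\{H\text{ admissible}\},\qquad \omega=\sum_{|F|\le D}m(F)\,Y_F .$$
Then $\mathbb E_{\mathbb P}\,\omega=1$. By (5) and Möbius inversion, for $|H|\le D$,
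$$\mathbb E_{\mathbb P}\big[\omega\,\chi_H(A)\chi_{H'}(B^\circ)\big]=\rho_H\,\mathbf 1\{H=H',\ H\text{ admissible}\}. \tag{6}$$

**Step 2: $\operatorname{Var}_{\mathbb P}\omega=o(1)$.** Suppose some edge of $F$ lies in no minimal dense subset of $F$. Toggling that edge never changes whether a subset of $F$ is admissible, so $m(F)=0$. Thus every nonempty $F$ with $m(F)\ne0$ is a union of minimal dense sets.

Such a union is dense. Indeed, $\phi$ is supermodular, so for any $F'$ and any minimal dense $H$,
$$\phi(F'\cup H)\ge\phi(F')+\phi(H)-\phi(F'\cap H)\ge\phi(F').$$

The $Y_F$ are orthogonal and $|m(F)|\le2^{|F|}$. There are at most $(3n/v)^v(3v)^j$ edge sets with $v$ vertices and $j>v$ edges. So, for a constant $C'$,
$$\operatorname{Var}_{\mathbb P}\omega\le\sum_{1\le j\le D}\ \sum_{v<j/(1+\nu)}(C'\lambda)^j(v/n)^{j-v}\le\sum_{j\ge1}j\Big[C'\lambda\,(D/n)^{\nu/(1+\nu)}\Big]^j.$$
Since $(D/n)^{\nu/(1+\nu)}=\lambda^{-4+o(1)}$, this is $o(1)$.

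**Step 3: counting admissible shapes.** Let $\mathcal A$ be the set of orbits, under colour-preserving permutations, of admissible edge sets with at most $D/2$ edges. Write $e(O)$ for the number of edges of a member of the orbit $O$. We claim that, for small $c$,
$$\sum_{O\in\mathcal A}z^{e(O)}=O(1). \tag{7}$$

Let $N_v$ be the number of rooted $q$-coloured trees with $v$ vertices. A connected admissible graph with $v\le D$ vertices consists of a spanning tree and at most $\nu v+1$ further edges. The number of coloured isomorphism classes of such graphs is therefore at most
$$N_v\,v^{2(\nu v+1)}\le N_v\,v^2\exp(8cv),$$
where we used $D^{2\nu}=\exp(8c)$.

Choose $c$ with $z\exp(8c)<\alpha_q$. The sum in (7), restricted to connected shapes, is then at most
$$\Sigma:=\sum_{v\ge2}N_v\,v^2\exp(8cv)\,z^{v-1}<\infty.$$
Each orbit is determined by a multiset of connected shapes. So the full sum is at most $\exp(\Sigma/(1-z))$, which proves (7).

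**Step 4: conclusion.** We may assume $\mathbb E_{\mathbb Q}f=0$. Expand $f$ in the orthonormal basis for $\mathbb Q$:
$$f=\sum_{|H|+|H'|\le D}\hat f(H,H')\,\chi_H(A)\chi_{H'}(B).$$
The relabelling is independent of $(A,B^\circ)$, and it sends an edge set to a uniform element of its orbit. The value $\rho_H$ depends only on the orbit $O$ of $H$; call it $\rho_O$. By (6),
$$\mathbb E_{\mathbb P}[\omega f]=\sum_{O\in\mathcal A}\frac{\rho_O}{|O|}\sum_{H,H'\in O}\hat f(H,H').$$
By Cauchy–Schwarz and (7),
$$|\mathbb E_{\mathbb P}[\omega f]|\le\Big(\sum_{O\in\mathcal A}\rho_O^2\Big)^{1/2}\sqrt{\operatorname{Var}_{\mathbb Q}f}\le C\sqrt{\operatorname{Var}_{\mathbb Q}f}.$$
Finally, by Step 2,
$$|\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb P}[\omega f]|=|\operatorname{Cov}_{\mathbb P}(\omega,f)|\le o(1)\sqrt{\operatorname{Var}_{\mathbb P}f}.\qquad\square$$

### Proof of Proposition 4

Given $(\sigma,A,B)$, set $G_1=A$. Give each edge of $B$ an independent subset of $\{2,\dots,K\}$, sampled with rate $s$ and conditioned to be nonempty. This defines $G_2,\dots,G_K$. Relabel these graphs independently and uniformly, and run the algorithm. Under $\mathbb P$, its input has exactly the law of the $K$-graph model.

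For a community recovery algorithm, accept if its output is the partition given by $\sigma$. Under $\mathbb P$ this happens w.h.p. Under $\mathbb Q$, the relabelled graphs $G_2,\dots,G_K$ are independent of $(\sigma,A)$ given the class sizes. Since $\mathcal E_1<1$, Theorem 2 with $K=1$ shows that the test accepts with probability $o(1)$.

For a matching algorithm, accept if its matching of $G_1$ and $G_2$ has at least $2n$ common edges. Fix any $\varepsilon>0$. Under $\mathbb P$, w.h.p. every set of $\varepsilon n$ vertices spans $\Omega(n\lambda)$ edges of $G_1\cap G_2$, by Chernoff's bound and a union bound over $2^n$ sets. So the test accepts w.h.p. Under $\mathbb Q$, the probability that any bijection has $2n$ common edges is at most
$$n!\binom{n^2}{2n}(w\lambda/n)^{4n}=o(1).\qquad\square$$
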